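# An oracle separating S₂P from ZPP^NP, by fixing adaptive approximate counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Cai proved in 2001 that $\mathsf{S_2P}\subseteq\mathsf{ZPP^{NP}}$. We show that this inclusion is strict relative to an oracle, in two stronger forms. Relative to one oracle, $\mathsf{AM}\cap\mathsf{coAM}\not\subseteq\mathsf{P^{prSBP}}$. Relative to another, $\mathsf{ZPP^{NP}}\not\subseteq\mathsf{P^{prAM}}$. In each case the first class in fact equals the exponential-time version of the second.

The proofs extend an idea of Kołodziejczyk and Thapen, that a random partial oracle fixes an entire $\mathsf{P^{NP}}$ computation, from NP queries to approximate-counting and Arthur–Merlin queries.

## 1. Introduction

### The problem

The symmetric alternation class $\mathsf{S_2P}$ was introduced by Canetti [Can96] and by Russell and Sundaram [RS98]. It has three main upper bounds.

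- Cai [Cai07] proved $\mathsf{S_2P}\subseteq\mathsf{ZPP^{NP}}$.
- Chakaravarthy and Roy [CR11] proved $\mathsf{S_2P}\subseteq\mathsf{P^{prAM}}$. They also proved $\mathsf{BPP}^{\mathsf{NP}}_{\parallel}\subseteq\mathsf{P}^{\mathsf{prAM}}_{\parallel}$, where $\parallel$ denotes non-adaptive queries.
- In November 2026, Hirsch and Volkovich [HV26] proved $\mathsf{S_2P}\subseteq\mathsf{P^{prSBP}}$. This class is polynomial time with an oracle for approximate counting, and it lies inside $\mathsf{P^{prAM}}$. They leave open whether it contains $\mathsf{ZPP^{NP}}$.

Is $\mathsf{ZPP^{NP}}$ contained in $\mathsf{S_2P}$, or at least in $\mathsf{P^{prSBP}}$ or $\mathsf{P^{prAM}}$? Under standard derandomization hypotheses all these classes equal $\mathsf{P^{NP}}$ [KvM02], so an unrelativized separation is not expected. The three upper bounds, however, are unconditional black-box simulations. We settle whether there is a black-box simulation of $\mathsf{ZPP^{NP}}$ in any of these classes: there is none.

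### Previous separations

Each of the following holds relative to some oracle.

- $\mathsf{BPP}\not\subseteq\mathsf{P^{NP}}$ [Sto85]. Hence $\mathsf{P^{NP}}\neq\mathsf{S_2P}$.
- $\mathsf{S_2P}\ne\Sigma_2^p\cap\Pi_2^p$ for machines restricted to positive oracle queries [RS98].
- $\mathsf{AM}\not\subseteq\Sigma_2^p$ [San89]. Lower bounds against $\Sigma_2^p$ cannot apply to languages in $\mathsf{ZPP^{NP}}$.
- $\mathsf{AM}\cap\mathsf{coAM}\not\subseteq\mathsf{PP}$ [Ver92]. Since $\mathsf{P}^{\mathsf{prSBP}}_{\parallel}\subseteq\mathsf{PP}$ (see [OS18, HV25]), this gives a lower bound against *non-adaptive* approximate counting. The same route cannot handle adaptive queries, because $\mathsf{P^{NP}}\not\subseteq\mathsf{PP}$ relative to an oracle [Bei94].

To our knowledge, no oracle separating $\mathsf{S_2P}$ from $\mathsf{ZPP^{NP}}$ was known.

### New results

**Theorem 1.** There is an oracle relative to which
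$$\mathsf{S_2P}\subseteq\mathsf{P^{prSBP}}\subsetneq\mathsf{AM}\cap\mathsf{coAM}=\mathsf{ZPP^{NP}}=\mathsf{EXP}=\mathsf{S_2EXP}=\mathsf{EXP^{prSBP}}.$$

**Theorem 2.** There is an oracle relative to which
$$\mathsf{S_2P}\subseteq\mathsf{P^{prAM}}\subsetneq\mathsf{ZPP^{NP}}=\mathsf{EXP}=\mathsf{EXP^{prAM}}.$$

Either theorem makes Cai's inclusion strict and answers the relativized form of the Hirsch–Volkovich question negatively. There are further consequences.

- Theorem 1 separates $\mathsf{P^{prSBP}}$ from $\mathsf{P^{prAM}}$.
- Theorem 1 gives $\mathsf{S_2EXP}\subseteq\mathsf{AM}\subseteq\mathsf{NP/poly}$. So the near-maximum circuit lower bounds for symmetric exponential time [CHR24, Li24] have no relativizing extension to nondeterministic circuits, even of polynomial size.
- Theorem 2 shows that the Chakaravarthy–Roy simulation of $\mathsf{BPP}^{\mathsf{NP}}_{\parallel}$ has no relativizing extension to adaptive queries.

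### Method and credit

Kołodziejczyk and Thapen [KT18] extend the fixing lemma of Pudlák and Thapen [PT19]. They show that a random partial oracle fixes all the replies in an adaptive $\mathsf{P^{NP}}$ computation, in the sense that no legal extension makes a reply wrong. Their adversary then exploits the freedom that remains.

We follow this plan. We run a computation on a random oracle divided into rows. We then alter many rows, recording the output of the computation, without making any reply wrong.

Two new difficulties arise. One approximate-counting reply can depend on witnesses in every row, and we must alter a constant fraction of the rows. Our fixing theorem (Theorem 9) shows that it suffices to leave a small exceptional set of rows alone. The estimates behind it are strong enough to permit a union bound over all sequences of replies.

Several other ideas are borrowed. Lemma 7 is in the style of multi-switching lemmas [Hås14]. Lemma 8 is inspired by the unpredictability arguments of Meir and Wigderson [MW19]. The two gadgets are variants of Beigel's ODD-MAX-BIT [Bei94] and of the nonempty-rows problems of [San89, Ver92]. Recording exponential-time computations in the oracle is classical, as in [Hel86].

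## 2. Queries and tests

All classes are relative to an oracle $O\subseteq\{0,1\}^*$. Exponential-time machines may ask exponentially long queries. We write $[n]=\{1,\dots,n\}$.

The size of an oracle circuit is its description length. A circuit of size at most $d$ therefore has at most $d$ inputs and reads at most $d$ oracle bits, each at an address of length at most $d$.

We use the standard complete problems for $\mathsf{prAM}$ and $\mathsf{prSBP}$ [BGM06, HV25].

- An **AM query** is an oracle circuit $Q(r,w)$. It is a yes-instance if $\Pr_r[\exists w\;Q^O(r,w)=1]\ge 2/3$. It is a no-instance if this probability is at most $1/3$.
- A **counting query** is an oracle circuit $Q(w)$ together with an integer $v\ge1$. It is a yes-instance if the number $\#Q^O$ of accepted inputs is at least $v$. It is a no-instance if $\#Q^O\le v/2$.

A reply is **valid** unless it is NO to a yes-instance or YES to a no-instance.

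A language is in $\mathsf{P^{prAM}}$ if a deterministic polynomial-time machine asking AM queries decides it under every sequence of valid replies. This is the convention of [CR11, HV26]. Counting queries define $\mathsf{P^{prSBP}}$ in the same way, and time $2^{\mathrm{poly}}$ gives the $\mathsf{EXP}$ versions.

An ordinary oracle query is a special case of either kind, so we assume that these machines have no other access to $O$. The Goldwasser–Sipser protocol [GS86] gives $\mathsf{prSBP}\subseteq\mathsf{prAM}$ relative to every oracle.

A language is in $\mathsf{S_2P}$ if there is a polynomial-time predicate $R(y,z)$, also depending on the input, with $y,z\in\{0,1\}^p$ and $p$ polynomial, such that:

- on members, $\exists y\,\forall z\;R(y,z)$;
- on non-members, $\exists z\,\forall y\;\neg R(y,z)$.

The class $\mathsf{S_2EXP}$ is the analogue with time $2^{\mathrm{poly}}$. We include a proof of the next known result to make clear that it relativizes.

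**Lemma 3** ([HV26]). Relative to every oracle, $\mathsf{S_2P}\subseteq\mathsf{P^{prSBP}}$ and $\mathsf{S_2EXP}\subseteq\mathsf{EXP^{prSBP}}$.

*Proof.* To estimate the count of a circuit with $\ell$ inputs, ask the thresholds $v=1,2,4,\dots,2^{\ell+1}$. The first reply decides whether the count is zero. If it is not, the largest $v$ answered YES satisfies $v/2<\#Q^O<2v$.

Maintain a list of strings $y$, initially empty. Let $Z$ be the set of $z$ such that $\neg R(y,z)$ for every listed $y$. For a prefix $\pi$, put
$$W(\pi)=\sum_{y\text{ extending }\pi}\big|\{z\in Z:R(y,z)\}\big|^{3p}.$$
This is the number of tuples $(y,z_1,\dots,z_{3p})$ accepted by a polynomial-size oracle circuit.

Build $y$ bit by bit, always taking the extension with the larger estimate of $W$. Each step loses a factor of at most $8$. On a member, $W$ starts at $|Z|^{3p}$ or more, so it ends at $8^{-p}|Z|^{3p}=(|Z|/2)^{3p}$ or more. Adding $y$ to the list therefore removes at least half of $Z$.

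After $p+1$ rounds, $Z$ is empty on a member. On a non-member, $Z$ always contains the winning $z$. One more query distinguishes the cases. The second inclusion follows by padding. ∎

Define the **value** of an AM query under $O$ to be $\Pr_r[\exists w\;Q^O(r,w)=1]$. Define the value of a counting query to be $1-3^{-\#Q^O/v}$. The **canonical reply** is YES exactly when the value is at least $1/2$.

**Lemma 4.** If the values of a query under $O$ and $O'$ differ by at most $1/20$, then its canonical reply under $O$ is valid under $O'$.

*Proof.* Yes-instances have value at least $2/3>0.55$. No-instances have value at most $1-3^{-1/2}<0.45$. ∎

A *term* is a consistent conjunction of literals. A *$d$-DNF* is the disjunction of a finite ordered list of terms, each with at most $d$ literals. A **test of width $d$** is a finitely supported distribution $\mathcal D$ on $d$-DNFs. Its value at $x$ is
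$$\mathcal D(x)=\Pr_{f\sim\mathcal D}[f(x)=1].$$

A **counting test of width $d$** is a test of the following form. Take an integer $v\ge1$ and a finite list of terms with at most $d$ literals each, allowing repetitions. Let $h(x)$ be the number of listed terms true at $x$, and require $h(x)\le2^d$ for all $x$. Form $f$ by keeping each term independently with probability $1-3^{-1/v}$. Then $\mathcal D(x)=1-3^{-h(x)/v}$.

**Lemma 5.** Fix all but finitely many oracle bits. As a function of the remaining bits, the value of a query of size at most $d$ is the value of a test of width $d$. For a counting query, the test can be taken to be a counting test.

*Proof.* On each fixed input, the circuit is a decision tree of depth at most $d$ in the remaining bits. Each accepting path gives a term.

For an AM query, choose $r$ at random and take the disjunction of the accepting paths for all $w$. For a counting query, list the accepting paths for all $w$. The number of true terms is then exactly the number of accepted $w$. ∎

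## 3. Two gadgets

In Sections 3–6, $T\ge2^{10}$ is a power of two, and
$$n=T^{10},\qquad K=T^{23},\qquad M=T^{25},\qquad\theta=T^{-12}.$$

A *gadget* is a random pair $(X,X')$ of bit strings, called rows. We think of $X$ as the original row and of $X'$ as its replacement.

**The weight gadget.** A row has $M$ bits. Let $e_p$ be the row whose only 1 is at position $p$.

- With probability $1/2$ the row is *light*: $X=e_p$ for a uniform $p\in[M]$, and $X'$ is all zero.
- With probability $1/2$ the row is *heavy*: $X=X'$ is the indicator of a uniform $K$-element subset of $[M]$.

A row is **marked** if it is all zero.

**The ladder gadget.** A row has $2M$ blocks of $M$ bits each. Choose $p_1,\dots,p_{2M}\in[M]$ uniformly and independently. For $0\le a\le2M$, let $Y_a$ be the row whose $l$-th block is $e_{p_l}$ for $l\le a$ and zero for $l>a$. Independently choose $s$ uniformly from $\{0,2,\dots,2M-2\}$, and set
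$$(X,X')=(Y_s,Y_{s+1}).$$

A row is **marked** if its last nonzero block has odd index. The zero row is unmarked.

In both gadgets $X$ is never marked, and $X'$ is marked with probability at least $1/2$.

**Lemma 6.** In both gadgets, every $T$-DNF $g$ satisfies
$$\Pr[g(X)=0\text{ and }g(X')=1]\le 3T/M.$$

*Proof.* In the weight gadget, the event requires that the row is light and that $g$ is true on the zero row. Fix a term true on the zero row. It is false at $e_p$ for at most $T$ values of $p$.

In the ladder gadget, consider the bit sequence $g(Y_0),\dots,g(Y_{2M})$. Condition on $Y_a$, and suppose $g(Y_a)=1$. The first true term stays true at $Y_{a+1}$ unless the new 1 lands on one of its variables. This has probability at most $T/M$.

So the sequence has at most $2T$ falls from 1 to 0 in expectation. It has at most one more rise than it has falls. Since $s$ is independent of the sequence and takes each of its values with probability $1/M$, the required probability is at most $(2T+1)/M$. ∎

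From now on, $(x_i,x_i')$ for $i\in[n]$ are independent copies of a gadget, and $x=(x_1,\dots,x_n)$. For $V\subseteq[n]$, let $x^V$ be the result of replacing $x_i$ by $x_i'$ for each $i\in V$. We call this **switching** the rows in $V$.

## 4. Switching creates few new witnesses

**Lemma 7.** Suppose the gadget satisfies $\Pr[g(X)=0,\ g(X')=1]\le\delta$ for every $d$-DNF $g$. Fix a test $\mathcal D$ of width $d$, a set $U\subseteq[n]$, a number $\varepsilon>0$ and an integer $k\ge1$. Except with probability $(n\delta/\varepsilon)^k$ over $(x,x')$, there is a set $C$ of at most $kd$ rows such that
$$\Pr_{f\sim\mathcal D}\big[f(x)=0\text{ and }f(x^{U\setminus C})=1\big]\le\varepsilon .$$

*Proof.* Let $B$ be the event that there is no such $C$. Draw $f_1,\dots,f_k$ from $\mathcal D$, independently of each other and of $(x,x')$. Start with $C_0=\emptyset$ and run the following process for $j=1,\dots,k$.

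1. Put $V_j=U\setminus C_{j-1}$. Abort unless $f_j(x)=0$ and $f_j(x^{V_j})=1$.
2. Let the *pivot* $i_j$ be the least $i$ with $f_j(x^{V_j\cap[i]})=1$.
3. Let $\tau_j$ be the first term of $f_j$ true at $x^{V_j\cap[i_j]}$. Obtain $C_j$ by adding to $C_{j-1}$ all rows that $\tau_j$ mentions.

We always have $|C_j|\le jd$. So for any fixed $(x,x')\in B$, each step succeeds with conditional probability greater than $\varepsilon$. Hence
$$\Pr[\text{the process completes}]\ge\varepsilon^k\Pr[B].\tag{1}$$

By minimality of $i_j$, we have $i_j\in V_j$, and $\tau_j$ mentions row $i_j$. Thus $i_j\in C_j\setminus C_{j-1}$. It follows that the pivots are distinct and that
$$\tau_j\text{ mentions none of the rows }i_{j+1},\dots,i_k.\tag{2}$$

Now fix $f_1,\dots,f_k$ and a sequence of distinct rows $i_1,\dots,i_k$. We claim that the process completes with these pivots with probability at most $\delta^k$.

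Let $\hat f_j$ be $f_j$ with every term mentioning one of $i_{j+1},\dots,i_k$ deleted. Define a second process, starting from $\hat C_0=\emptyset$. At step $j$, let
$$y=x^{(U\setminus\hat C_{j-1})\cap[i_j-1]},$$
and let $y'$ be $y$ with row $i_j$ switched as well. The step succeeds if $\hat f_j(y)=0$ and $\hat f_j(y')=1$, and otherwise the process aborts. On success, obtain $\hat C_j$ by adding to $\hat C_{j-1}$ the rows mentioned by the first term of $\hat f_j$ true at $y'$.

Suppose the first process completes with the given pivots. We show by induction that the second completes, with $\hat C_j=C_j$. If $\hat C_{j-1}=C_{j-1}$, then $y=x^{V_j\cap[i_j-1]}$ and $y'=x^{V_j\cap[i_j]}$. Deleting terms keeps $f_j$ false at $y$. By (2), $\tau_j$ is not deleted, so it is still the first term true at $y'$. This proves the inductive step.

It remains to bound the probability that the second process completes. Its first $j-1$ steps depend only on the pairs $(x_i,x_i')$ with $i\notin\{i_j,\dots,i_k\}$, because $\hat f_1,\dots,\hat f_{j-1}$ mention no other rows.

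Condition on those pairs, and suppose the first $j-1$ steps succeed. Then $\hat C_{j-1}$ is determined. Every row that $\hat f_j$ mentions, apart from $i_j$, has a determined content that is the same in $y$ and $y'$. Substituting these contents turns $\hat f_j$ into a fixed $d$-DNF $g$ in row $i_j$.

Step $j$ succeeds exactly when $g(x_{i_j})=0$ and $g(x'_{i_j})=1$. The pair $(x_{i_j},x'_{i_j})$ is independent of the conditioning, so this has probability at most $\delta$. Multiplying over $j$ proves the claim.

There are at most $n^k$ pivot sequences. So the first process completes with probability at most $(n\delta)^k$, and (1) finishes the proof. ∎

## 5. Few light rows matter to a count

This section concerns the weight gadget. Fix a finite list of terms with at most $T$ literals each. Let $h(x)$ be the number of true terms. Let $h_i(x)$ be the number of true terms that contain a positive literal from row $i$.

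For $u>0$, call row $i$ **$u$-influential** if it is light and $h_i(x)\ge\theta u$. The idea of the next lemma is that if a light row often contributes this much, then a heavy row in its place would often push the count above $u$.

**Lemma 8.** For every $u>0$,
$$\Pr\big[h(x)\le u\text{ and at least }64T^3\text{ rows are }u\text{-influential}\big]\le2\cdot2^{-4T^2}.$$

*Proof.* Independently of $x$, choose $P\subseteq[n]$ by including each row independently with probability $1/(4T)$. For $i\in P$, let $g_i$ count the true terms that contain a positive literal from row $i$ and mention no other row of $P$. Set
$$\xi_i=\begin{cases}3/2&\text{if row $i$ is light and }g_i\ge\theta u/2\quad(\text{a hit}),\\[2pt] 0&\text{if row $i$ is heavy and }g_i>u\quad(\text{an overflow}),\\[2pt] 1&\text{otherwise.}\end{cases}$$
Let $\Xi=\prod_{i\in P}\xi_i$. We bound its expectation in two ways.

*Upper bound.* Fix $P$ and the rows outside $P$. Each $g_i$ is now a function of $x_i$ alone, so the $\xi_i$ are independent. Fix $i\in P$, and put
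$$G=\{p\in[M]:g_i(e_p)\ge\theta u/2\},\qquad\alpha=|G|/M.$$
Then
$$\mathbb E\,\xi_i=1+\alpha/4-\Pr[\text{overflow at }i].$$
If $\alpha<1/n$, this is at most $1+1/(4n)$.

Suppose instead that $\alpha\ge1/n$. Condition on row $i$ being heavy, and let $S$ be its set of ones. The hypergeometric variable $|S\cap G|$ has mean $\mu=K\alpha\ge T^{13}$ and variance at most $\mu$. By Chebyshev's inequality,
$$\Pr[|S\cap G|<\mu/2]\le4/\mu\le1/4.$$

For $p\in G$, let $L_p$ be the list of terms counted by $g_i(e_p)$. Each has exactly one positive literal in row $i$, at position $p$. So the lists $L_p$ are disjoint.

Given $p\in S$, a term of $L_p$ is false only if $S$ contains one of its negated positions in row $i$. This has probability at most $TK/M=1/T$.

Call $p\in S\cap G$ *spoiled* if more than half of $L_p$ is false. By Markov's inequality, a given $p\in G$ is spoiled with probability at most $2/T$, conditional on $p\in S$. The expected number of spoiled positions is therefore at most $2\mu/T$. The probability that at least $\mu/4$ are spoiled is at most $8/T\le1/4$.

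So with probability at least $1/2$, more than $\mu/4$ positions of $S\cap G$ are unspoiled. In that case
$$g_i>\frac\mu4\cdot\frac{\theta u}4\ge\frac{T}{16}\,u\ge u.$$
Removing the conditioning on heaviness, an overflow has probability at least $1/4$. Hence $\mathbb E\,\xi_i\le1$.

In both cases $\mathbb E\,\xi_i\le1+1/(4n)$. Therefore $\mathbb E\,\Xi\le e^{1/4}<2$.

*Lower bound.* Fix $x$ in the event of the lemma, and let $P$ vary. There are no overflows, since $g_i\le h(x)\le u$.

Let row $i$ be $u$-influential. Given $i\in P$, each term counted by $h_i(x)$ mentions another row of $P$ with probability at most $1/4$. By Markov's inequality, $g_i\ge h_i(x)/2$ with conditional probability at least $1/2$. So $i$ is a hit with probability at least $1/(8T)$.

The expected number of hits is thus at least $8T^2$. Jensen's inequality gives
$$\mathbb E_P\,\Xi\ge(3/2)^{8T^2}\ge2^{4T^2}.$$
Since $\Xi\ge0$ always, the lemma follows from the two bounds. ∎

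## 6. The fixing theorem

A **scenario** consists of a set $U\subseteq[n]$ and a list of at most $2T^2$ tests of width $T$. For the weight gadget we require the tests to be counting tests. For the ladder gadget they are arbitrary.

In the application, the tests are the queries of an adaptive computation, and $U$ is the set of rows we want to switch after seeing its output.

**Theorem 9.** Use either gadget. Let $\mathcal S$ be a fixed set of at most $2^{3T^2}$ scenarios, and let $\sigma(x)\in\mathcal S$ be any function of the original rows $x$. With probability at least $1-1/T$, there is a set $C$ of at most $2T^8$ rows such that
$$|\mathcal D(x^{U\setminus C})-\mathcal D(x)|\le1/T$$
for every test $\mathcal D$ of $\sigma(x)$, where $U$ is the set of $\sigma(x)$.

*Proof.* We show that each of the following statements fails with probability at most $1/(2T)$.

**(a)** There is a set $C_1$ of at most $T^6$ rows such that $\mathcal D(x^V)\ge\mathcal D(x)-1/T$ for every $V\subseteq[n]\setminus C_1$ and every test $\mathcal D$ of $\sigma(x)$.

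**(b)** For every scenario in $\mathcal S$, with set $U$, and every set $C_1$ of at most $T^6$ rows, there is a set $C_2$ of at most $T^8$ rows such that $\mathcal D(x^{U\setminus(C_1\cup C_2)})\le\mathcal D(x)+1/T$ for every test $\mathcal D$ of the scenario.

When both hold, take $C_1$ from (a) and then $C_2$ from (b), and put $C=C_1\cup C_2$.

*Proof of (a) for the ladder gadget.* Take $C_1=\emptyset$. Condition on $x$, which determines $\sigma(x)$. In each row, the new 1 of $x_i'$ is still uniform within its block.

Call a DNF $f$ *endangered* if $f(x)=1$ and its first true term contains a variable on which $x$ and $x'$ differ. A fixed $f$ is endangered with probability at most $T/M$.

By Markov's inequality, a given test puts mass greater than $1/T$ on endangered DNFs with probability at most $T^2/M$. The union bound over the tests of $\sigma(x)$ gives $2T^4/M\le1/(2T)$. A DNF that is true at $x$ and not endangered is true at every $x^V$, so (a) follows.

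*Proof of (a) for the weight gadget.* Apply Lemma 8 to the count $h$ of every test of every scenario, and to every $u\in\{1,2,4,\dots,2^T\}$. The probability that any of these events occurs is at most
$$2^{3T^2}\cdot2T^2\cdot(T+1)\cdot2\cdot2^{-4T^2}\le1/(2T).$$

Suppose none occurs. A test with $h(x)=0$ has value zero, which cannot decrease. For each other test of $\sigma(x)$, choose a power of two $u$ with $h(x)\le u<2h(x)$, and put its $u$-influential rows into $C_1$. Then $|C_1|\le128T^5\le T^6$.

Switching only erases the ones in light rows. So a term true at $x$ and false at $x^V$ contains a positive literal from a light row in $V$. If $V$ avoids $C_1$, then
$$h(x^V)\ge h(x)-n\theta u\ge(1-1/T)\,h(x).$$
The function $t\mapsto1-3^{-t/v}$ is increasing, concave and zero at zero. Hence
$$\mathcal D(x^V)\ge(1-1/T)\,\mathcal D(x)\ge\mathcal D(x)-1/T.$$

*Proof of (b).* Fix a scenario with at least one test, and fix $C_1$. Apply Lemma 7 to the set $U\setminus C_1$ and to the uniform mixture of the scenario's tests, with
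$$d=T,\qquad\delta=3T/M,\qquad\varepsilon=1/(2T^3),\qquad k=T^7.$$
Lemma 6 supplies the hypothesis, and $n\delta/\varepsilon=6T^{-11}\le1/2$.

Except with probability $2^{-T^7}$, we obtain a set $C_2$ of at most $T^8$ rows such that the mixture gives mass at most $\varepsilon$ to DNFs that change from false to true. Each individual test then gives those DNFs mass at most $2T^2\varepsilon=1/T$.

The union bound over scenarios and sets $C_1$ gives failure probability at most
$$2^{3T^2}(n+1)^{T^6}2^{-T^7}\le1/(2T),$$
where we used $\log_2(n+1)\le T/4$. ∎

## 7. The oracles

We give one construction with two settings.

- For Theorem 1, use the weight gadget and machines asking counting queries, and let $\Pi=\mathsf{prSBP}$.
- For Theorem 2, use the ladder gadget and machines asking AM queries, and let $\Pi=\mathsf{prAM}$.

Enumerate the deterministic machines of the relevant kind. Treat a malformed query as a fixed no-instance.

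### Levels and jobs

For $j\ge1$, put $t_j=11^j$ and $T_j=2^{t_j}$. Then
$$\sum_{l<j}T_l^{10}\le T_j,\qquad\sum_{l\le j}T_l^2\le2T_j^2,\qquad\sum_{l\ge1}\frac1{T_l}<\frac1{20}.\tag{3}$$

**Level $j$** of the oracle consists of $T_j^{10}$ gadget rows with parameter $T=T_j$. Divide them into $2T_j$ groups $G_j(q,b)$, indexed by $q\in\{0,1\}^{t_j}$ and $b\in\{0,1\}$. Each group has $T_j^9/2$ rows.

The address of a bit encodes $j$, $q$, $b$, the row number within the group, and the position within the row. It has length $\Theta(t_j)$. Strings that are not addresses are never in the oracle.

Each $q\in\{0,1\}^{t_j}$ names a **job** of level $j$. If $q=1^e0z10^m$, the job runs machine $e$ on input $z$ for at most $T_j$ steps. It outputs 1 if the machine accepts, and 0 otherwise. A job whose name is not of this form asks nothing and outputs 0.

### Construction

Choose the pairs $(x_i,x_i')$ for all rows of all levels independently. Let $O_0$ contain the original row $x_i$ everywhere. Stage $j$ produces $O_j$ from $O_{j-1}$ in two steps.

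1. Run every job $q$ of level $j$, giving the canonical replies under $O_{j-1}$. Let $b_j(q)$ be its output, and put
$$U_j=\bigcup_q G_j(q,b_j(q)).$$
2. Look for a set $C$ of at most $2T_j^8$ rows of level $j$ such that switching $U_j\setminus C$ changes the value of every query asked in stages $1,\dots,j$ by at most $1/T_j$. Take the first such $C$ and switch $U_j\setminus C$. If there is no such set, switch nothing and say that the stage *fails*.

Each stage depends on only finitely many random choices. Level $j$ changes only at stage $j$, so the oracles $O_j$ converge to an oracle $O$.

**Proposition 10.** With positive probability, both of the following hold for every $j$ and every job $q$ of level $j$.

1. All replies given to the job are valid under $O$.
2. In $O$, at least a quarter of the rows of $G_j(q,b_j(q))$ are marked, and no row of $G_j(q,1-b_j(q))$ is marked.

*Proof.* We first show that stage $j$ fails with probability at most $1/T_j$.

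Condition on the pairs at all levels other than $j$, and write $(x,x')$ for the pairs at level $j$. The construction does not use $x'$ before step 2 of stage $j$. So everything before that step is a function of $x$.

Define the *record* to consist of the sets switched at stages before $j$, together with all replies given in stages $1,\dots,j$. Pad the replies to each job of level $l$ to length $T_l$. By (3), the number of possible records is at most
$$2^{T_j+2T_j^2}\le2^{3T_j^2}.$$

The machines are deterministic, so the record determines their queries and outputs, and hence $U_j$. Together with the conditioning, it also determines all bits of $O_{j-1}$ outside level $j$.

There are at most $2T_j^2$ queries, each of size at most $T_j$. By Lemma 5, the record therefore determines a scenario whose tests give the values of these queries as functions of level $j$. Apply Theorem 9, with $\sigma(x)$ the scenario of the actual record. This gives the claimed bound.

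Next, each replacement row is marked independently with probability at least $1/2$. By Hoeffding's inequality, the probability that some group of level $j$ has fewer than a third of its replacement rows marked is at most
$$2T_j\exp(-T_j^9/36)\le1/T_j.$$

Since $\sum_j2/T_j<1$, with positive probability no stage fails and every group has at least a third of its replacement rows marked. Fix such an outcome.

Consider a query asked at stage $j$. It depends on finitely many oracle bits, so its value under $O$ equals its value under $O_l$ for all large $l$. This differs from its value under $O_{j-1}$ by at most $\sum_{l\ge j}1/T_l<1/20$. Lemma 4 gives statement 1.

The group $G_j(q,1-b_j(q))$ is never switched, so it has no marked row. In $G_j(q,b_j(q))$, at most $2T_j^8$ rows are left unswitched, which is a fraction $4/T_j$ of the group. Its marked fraction is therefore at least $1/3-4/T_j\ge1/4$. This gives statement 2. ∎

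### Proof of Theorems 1 and 2

Fix an oracle $O$ as in Proposition 10. All classes below are relative to $O$.

Let $L\in\mathsf{EXP}^\Pi$ be decided by machine $e$ in time $2^{p(|z|)}$, where $p$ is a polynomial. Given an input $z$, take the least $j$ with
$$t_j\ge\max\{p(|z|),\ e+|z|+2\}.$$
Then $t_j$ is polynomial in $|z|$. Let $q=1^e0z10^m$ have length $t_j$. The job $q$ has enough time to finish, and its replies are valid under $O$. Hence $b_j(q)=1$ if and only if $z\in L$.

*In both settings, $L\in\mathsf{ZPP^{NP}}$.* A polynomial-time machine with an NP oracle can decide whether a row of level $j$ is marked. For the weight gadget, it asks whether the row contains a 1. For the ladder gadget, it finds the last nonzero block by binary search, using $O(t_j)$ queries.

Sample one row from each of $G_j(q,0)$ and $G_j(q,1)$. If the row from $G_j(q,b)$ is marked, output $b$. If neither row is marked, repeat. This never errs, and it takes at most four rounds in expectation.

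*For the weight gadget, also $L\in\mathsf{AM}\cap\mathsf{coAM}$.* To verify $z\in L$, Arthur picks four independent random rows of $G_j(q,0)$, and Merlin must point to a 1 in each. If $z\in L$, Merlin can always do so. Otherwise he can do so with probability at most $(3/4)^4<1/3$. Using $G_j(q,1)$ instead gives a protocol for the complement.

*The equalities.* Relative to every oracle, $\mathsf{AM}$ and $\mathsf{ZPP^{NP}}$ are contained in $\mathsf{EXP}\subseteq\mathsf{EXP}^\Pi$. Also $\mathsf{EXP}\subseteq\mathsf{S_2EXP}\subseteq\mathsf{EXP^{prSBP}}$, by Lemma 3. Together with the two simulations above, this gives all the equalities in both theorems.

*Strictness.* Lemma 3 and $\mathsf{prSBP}\subseteq\mathsf{prAM}$ give $\mathsf{S_2P}\subseteq\mathsf P^\Pi$. Clearly $\mathsf P^\Pi\subseteq\mathsf{EXP}^\Pi=\mathsf{EXP}$. If $\mathsf P^\Pi=\mathsf{EXP}$, then padding would give
$$\mathsf{DTIME}\big(2^{2^{\mathrm{poly}}}\big)\subseteq\mathsf{EXP}^\Pi=\mathsf{EXP}.$$
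This contradicts the deterministic time hierarchy theorem, which holds relative to every oracle. So $\mathsf P^\Pi\subsetneq\mathsf{EXP}$, and both theorems follow. ∎
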